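# A SHORT COMPUTATION OF THE 1-COHOMOLOGY OF QUOTIENTS OF BERNOULLI SHIFTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a countable group with an infinite wq-normal subgroup that has the relative property (T). Popa showed that the quotient of a $G$-Bernoulli shift by a commuting action $\beta$ of a group $\Gamma$ has 1-cohomology $\mathrm{Char}(G)\times\mathrm{Char}_\beta(\Gamma)$, as a topological group. We prove this directly from the definitions. Resampling of coordinates takes the place of malleability and handles all base spaces at once. A cross-ratio untwists the cocycle, and Pythagoras' theorem identifies the topology.

## 0. Introduction

Consider a measure preserving (m.p.) action $\sigma$ of a countable group $G$ on a probability space $(X,\mu)$. Put $A=L^\infty(X,\mu)$, and write $\mathcal U(A)$ for the group of $\mathbb T$-valued functions in $A$. The maps $w:G\to\mathcal U(A)$ with $w_{gh}=w_g\sigma_g(w_h)$ are the *1-cocycles* of $\sigma$. They form an abelian group $\mathrm Z^1(\sigma)$, topologized by $\|\cdot\|_2$-convergence at each $g$. The *coboundaries*
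$$(\partial u)_g=\sigma_g(u)/u,\qquad u\in\mathcal U(A),$$
form a subgroup $\mathrm B^1(\sigma)$, and $\mathrm H^1(\sigma,G)=\mathrm Z^1(\sigma)/\mathrm B^1(\sigma)$ carries the quotient topology. The scalar valued cocycles make up the compact group $\mathrm{Char}(G)$.

For free actions, $\mathrm H^1$ is an orbit equivalence invariant ([FM77]). Building on [P01], Popa and Sasyk proved that it equals $\mathrm{Char}(G)$ for Bernoulli shifts of groups having an infinite normal subgroup with the relative property (T) ([PSa03]). In [P04], Popa weakened the normality assumption and computed $\mathrm H^1$ for quotients of these shifts.

His result concerns the class $w\mathcal T$ of countable groups $G$ having an infinite subgroup $H$ with two properties. First, $(G,H)$ has the *relative property* (T): a unitary representation of $G$ with almost invariant vectors has a non-zero $H$-fixed vector. Second, $H$ is *wq-normal*: for each subgroup $K$ with $H\subset K\subsetneq G$, some $g\notin K$ makes $K\cap gKg^{-1}$ infinite.

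**Theorem 1** (Popa). *Let $G\in w\mathcal T$, and let $\sigma$ be the Bernoulli shift of $G$ on $(X,\mu)=(X_0,\mu_0)^G$, with arbitrary base. Let $\beta$ be an m.p. action of a group $\Gamma$ on $(X,\mu)$ commuting with $\sigma$, and let $\sigma^\Gamma$ be the restriction of $\sigma$ to the algebra $A^\Gamma$ of $\beta$-invariant functions. Give the discrete topology to*
$$\mathrm{Char}_\beta(\Gamma)=\{\gamma\in\mathrm{Char}(\Gamma)\mid \exists u\in\mathcal U(A)\text{ with }\beta_k(u)=\gamma(k)u\ \ \forall k\in\Gamma\}.$$
*Then there is an isomorphism of topological groups*
$$\mathrm H^1(\sigma^\Gamma,G)\simeq\mathrm{Char}(G)\times\mathrm{Char}_\beta(\Gamma).$$

The statement in [P04] also assumes that $\beta$ and $\sigma^\Gamma$ are free. We will not need this.

**Corollary 2** (Popa). *Let $G\in w\mathcal T$. For every countable abelian group $\Lambda$, some quotient $\sigma_\Lambda$ of a $G$-Bernoulli shift is a free ergodic action on a standard non-atomic probability space with $\mathrm H^1(\sigma_\Lambda,G)\simeq\mathrm{Char}(G)\times\Lambda$. Continuum many of these actions are pairwise not stably orbit equivalent.*

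The difficult case of Theorem 1 is that of trivial $\Gamma$, for which [P04] refers to the argument of [PSa03]. This case was later absorbed into Popa's cocycle superrigidity theorem ([P05]). Short accounts of that theorem were given by Furman ([Fu06]) and Vaes ([V06]), and a proof by closable derivations by Peterson and Sinclair ([PeSi09]).

We keep Popa's plan, which is to join two independent copies of a cocycle by a path and apply rigidity along the path. Three parts of the proof become simpler.

$1^\circ$. *The path.* In [PSa03], [P05], [Fu06] and [V06] it comes from malleability, that is, from a path of automorphisms of $X\times X$, constructed for a non-atomic base. A base with atoms then needs a second argument: approximation by diffuse algebras in [PSa03], or descent along a relatively weakly mixing extension in [P05] and [Fu06]. We use a path of factor maps instead. Each coordinate is replaced by an independent copy at a uniformly distributed time. This makes sense for every base, so neither the automorphisms nor the second argument are needed.

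$2^\circ$. *The untwisting.* In [PSa03] this goes through Hilbert–Schmidt operators and finite dimensional invariant subspaces. In [P05] and [Fu06] it is a separate theorem on weakly mixing actions. Here it is the observation that a cross-ratio is invariant, hence constant. The observation is unaffected by the random times introduced in $1^\circ$, so no further step is needed to remove them.

$3^\circ$. *The topology.* In [P04] it is identified using strong ergodicity, Schmidt's criterion for $\mathrm B^1$ to be closed, and the discreteness of countable Polish groups. We read it off from the identity (2.3.1).

As a result, the proof of Theorem 1 quotes nothing beyond elementary measure theory. It uses the relative property (T) only in its qualitative form, and it involves no crossed products. It does rely on the commutativity of $\mathbb T$, and we make no claim about the non-abelian targets of [P05].

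Several ingredients are borrowed, although all are proved below. Lemma 1.3 combines Schmidt's openness argument ([S81]; for the relative case see [P04, 1.6.2] and [T07, 2.2]) with the extension argument of [P04, 2.4]. Lemma 2.2 and the examples of Section 3 follow [P04, 2.8–2.13]. Resampling is the usual noise of probability theory ([BKS99]). On the operator algebra side it corresponds to Ioana's tensor length deformation ([I07]; see [Zh26, Section 3]), and Austin used it to show that Bernoulli shifts have connected model spaces ([A15]). Detecting characters on a product space goes back to [MS80], and four-point products like our cross-ratio are familiar from [HK05]. Our contribution is the use of these tools in $1^\circ$ and $2^\circ$, together with the estimate in $3^\circ$.

Section 1 records what is needed from mixing and from rigidity. Theorem 1 is proved in Section 2, and Corollary 2 in Section 3.

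## 1. Mixing, rigidity and small 1-cocycles

From now on $G\in w\mathcal T$, and $H\subset G$ is a subgroup as in the definition of this class. Identities between functions hold almost everywhere.

*1.1. Bernoulli shifts.* The group $G$ acts on $Y=(Y_0,\nu_0)^G$ by $(gy)_s=y_{g^{-1}s}$. For any such space we write $\sigma_g(f)=f\circ g^{-1}$, and we denote the group of cocycles by $\mathrm Z^1(Y)$. A finite product of Bernoulli shifts, with the diagonal action, is the Bernoulli shift over the product of the bases.

If $f\in L^2(Y)$ depends on finitely many coordinates, then $\langle\sigma_g(f),f\rangle=|\int f|^2$ for all but finitely many $g$. By density, $\langle\sigma_g(f),f\rangle\to|\int f|^2$ as $g\to\infty$, for every $f\in L^2(Y)$. Since $\|f\|_2=|\int f|$ only for constant $f$, we get:

**(M)** *If $f\in L^2(Y)$ and $\sigma_g(f)\in\mathbb Tf$ for infinitely many $g\in G$, then $f$ is constant.*

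*1.2. The relative property* (T). We fix a finite set $F\subset G$ and $\varepsilon>0$ such that:

**(T)** *If a unitary representation $\pi$ of $G$ has no non-zero $H$-fixed vector, then $\max_{g\in F}\|\pi_g\xi-\xi\|\ge\varepsilon\|\xi\|$ for every vector $\xi$.*

Such a pair exists. Otherwise, take counterexamples for $F_n\uparrow G$ and $\varepsilon_n=1/n$. Their direct sum would have almost invariant vectors and no non-zero $H$-fixed vector.

Call a cocycle *elementary* if it has the form $\chi\,\partial u$, with $\chi\in\mathrm{Char}(G)$ and $u$ a measurable $\mathbb T$-valued function.

**1.3. Lemma.** *For every Bernoulli shift $Y$, the elementary cocycles form an open subgroup of $\mathrm Z^1(Y)$.*

*Proof.* They form a subgroup, so it suffices to show that $w$ is elementary whenever $\max_{g\in F}\|w_g-1\|_2<\varepsilon$.

Apply (T) to the representation $\pi_g f=\overline{w_g}\,\sigma_g(f)$ on $L^2(Y)$ and the vector $1$. This gives a unit vector $u$ with $\sigma_h(u)=w_hu$ for all $h\in H$. Then $|u|$ is $H$-invariant, so $|u|=1$ by (M). Thus the cocycle $v=w/\partial u$ equals $1$ on $H$.

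By the cocycle identity, $K=\{g\in G\mid v_g\text{ is constant}\}$ is a subgroup, and it contains $H$. For $g\in G$ and $k\in K\cap gKg^{-1}$ we have
$$v_k\,\sigma_k(v_g)=v_{kg}=v_g\,v_{g^{-1}kg},$$
so $\sigma_k(v_g)\in\mathbb Tv_g$. By (M), $g\in K$ whenever $K\cap gKg^{-1}$ is infinite. As $H$ is wq-normal, $K=G$. Hence $v$ is a character. Q.E.D.

## 2. 1-cohomology for Bernoulli shifts and their quotients

**2.1. Theorem.** *Every cocycle $w$ of the Bernoulli shift $X=(X_0,\mu_0)^G$ is elementary.*

*Proof.* Let $\Omega=X\times[0,1)^G$, with Lebesgue measure on $[0,1)$, and write its points as $\omega=(y,r)$. For $0\le t\le1$ define $p_t:X\times\Omega\to X$ by
$$p_t(x,\omega)_s=\begin{cases}y_s&\text{if }r_s<t,\\ x_s&\text{if }r_s\ge t,\end{cases}\qquad s\in G.$$
Each $p_t$ is $G$-equivariant. It is measure preserving, because for fixed $r$ its coordinates are independent with law $\mu_0$. Also $p_0(x,\omega)=x$ and $p_1(x,\omega)=y$.

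For $f\in L^2(X)$, the map $t\mapsto f\circ p_t$ is $\|\cdot\|_2$-continuous. Indeed, if $f$ is bounded and depends on $n$ coordinates, then $f\circ p_t=f\circ p_{t'}$ outside a set of measure at most $n|t-t'|$. Such functions are dense, and the maps $f\mapsto f\circ p_t$ are isometries.

So $t\mapsto(w_g\circ p_t)_g$ is a continuous path in $\mathrm Z^1(X\times\Omega)$. By Lemma 1.3 the cosets of the subgroup of elementary cocycles are open, so the path stays in one coset. Comparing its endpoints, we obtain $\chi\in\mathrm{Char}(G)$ and a measurable $u:X\times\Omega\to\mathbb T$ with
$$\frac{u(g^{-1}x,g^{-1}\omega)}{u(x,\omega)}=\frac{w_g(x)}{\chi(g)\,w_g(y)},\qquad g\in G.\tag{2.1.1}$$

The right side is a function of $x$ times a function of $\omega$. Factors of this kind cancel in the cross-ratio
$$\frac{u(x,\omega)\,u(x',\omega')}{u(x,\omega')\,u(x',\omega)}.$$
The cross-ratio is therefore a $G$-invariant function on the Bernoulli shift $(X\times\Omega)^2$, and it is constant by (M). Fixing a typical $(x',\omega')$, by Fubini's theorem, we get $u(x,\omega)=a(x)b(\omega)$ with $a,b$ measurable and $\mathbb T$-valued. Now (2.1.1) reads
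$$\frac{w_g(x)}{(\partial a)_g(x)}=\chi(g)\,w_g(y)\,(\partial b)_g(\omega).$$
The left side depends only on $x$ and the right side only on $\omega$, so both are constant. Thus $w/\partial a$ is a scalar valued cocycle, that is, a character. Q.E.D.

Now let $\beta$ be as in Theorem 1. For $\gamma\in\mathrm{Char}_\beta(\Gamma)$ put
$$\mathcal U_\gamma=\{u\in\mathcal U(A)\mid\beta_k(u)=\gamma(k)u\ \ \forall k\in\Gamma\}.$$
We regard $\mathrm Z^1(\sigma^\Gamma)$ as the group of $A^\Gamma$-valued cocycles of $\sigma$.

**2.2. Lemma.** *The cocycles of $\sigma^\Gamma$ are exactly the $\chi\,\partial u$ with $\chi\in\mathrm{Char}(G)$, $\gamma\in\mathrm{Char}_\beta(\Gamma)$ and $u\in\mathcal U_\gamma$. The formula $\Phi(\chi\,\partial u)=(\chi,\gamma)$ defines a surjective homomorphism*
$$\Phi:\mathrm Z^1(\sigma^\Gamma)\to\mathrm{Char}(G)\times\mathrm{Char}_\beta(\Gamma)$$
*with kernel $\mathrm B^1(\sigma^\Gamma)$.*

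*Proof.* By Theorem 2.1, every cocycle of $\sigma$ has the form $w=\chi\,\partial u$. If also $w=\chi'\,\partial u'$, then $\sigma_g(u'/u)\in\mathbb T\,u'/u$ for all $g$. By (M), $u'\in\mathbb Tu$, and so $\chi'=\chi$.

Since $\beta_k(w)=\chi\,\partial(\beta_k(u))$, this uniqueness shows that $w$ is $A^\Gamma$-valued if and only if $\beta_k(u)\in\mathbb Tu$ for all $k$. The latter means that $u\in\mathcal U_\gamma$ for some character $\gamma$. Uniqueness also shows that $\Phi$ is well defined. It is a surjective homomorphism by construction. Its kernel consists of the $\partial u$ with $u\in\mathcal U_1=\mathcal U(A^\Gamma)$. Q.E.D.

*2.3. Proof of Theorem 1.* By Lemma 2.2, $\Phi$ induces a group isomorphism from $\mathrm H^1(\sigma^\Gamma,G)$ onto $\mathrm{Char}(G)\times\mathrm{Char}_\beta(\Gamma)$. Choose one $u_\gamma$ in each $\mathcal U_\gamma$. The inverse isomorphism is induced by $(\chi,\gamma)\mapsto\chi\,\partial u_\gamma$, which is continuous because $\mathrm{Char}_\beta(\Gamma)$ is discrete. It remains to show that $\Phi$ is continuous at $1$.

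Let $w=\chi\,\partial u$ with $u\in\mathcal U_\gamma$. Write $u=c+f$, where $c=\int u\,d\mu$ and $f\perp1$. Since $|u|=1$, Pythagoras' theorem gives
$$\|w_g-1\|_2^2=\|\chi(g)\sigma_g(u)-u\|_2^2=|c|^2\,|\chi(g)-1|^2+\|\chi(g)\sigma_g(f)-f\|_2^2.\tag{2.3.1}$$

Suppose that $\max_{g\in F}\|w_g-1\|_2<\varepsilon/2$. By (M), the representation $g\mapsto\chi(g)\sigma_g$ on $L^2(X)\ominus\mathbb C1$ has no non-zero $H$-fixed vector. So (T) and (2.3.1) give $\|f\|_2<1/2$, and hence $|c|>1/2$.

Integrating $\beta_k(u)=\gamma(k)u$ gives $c=\gamma(k)c$, so $\gamma=1$. Moreover, (2.3.1) gives $|\chi(g)-1|\le2\|w_g-1\|_2$ for every $g\in G$. Therefore $\Phi(w)\to(1,1)$ as $w\to1$. Q.E.D.

*2.4. Remark.* The same proof applies to the shift on $(X_0,\mu_0)^S$ for any countable $G$-set $S$ with finite stabilizers. The argument for (M) is unchanged, and in 2.1 one replaces $[0,1)^G$ by $[0,1)^S$.

## 3. Non stably orbit equivalent actions

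Two free ergodic m.p. actions on standard probability spaces are *stably orbit equivalent* if their orbit relations become isomorphic after restriction to suitable sets of positive measure. The next lemma is well known ([FM77], [P04, 1.5.2]), and we include a proof for completeness.

**3.1. Lemma.** *Stably orbit equivalent free ergodic actions have isomorphic topological groups $\mathrm H^1$.*

*Proof.* Let $\mathcal R$ be the orbit relation of a free ergodic action on $X$. Give it the usual measure class, in which a set is null when its projection to $X$ is null. The formula $c(x,g^{-1}x)=w_g(x)$ identifies cocycles with measurable maps $c:\mathcal R\to\mathbb T$ satisfying $c(x,y)c(y,z)=c(x,z)$. Coboundaries become the maps $u(y)/u(x)$, and the topology becomes convergence in measure, for any probability measure in the class. So $\mathrm H^1$ depends only on $\mathcal R$.

Let $D\subset X$ have positive measure. By ergodicity there is a measurable $\rho:X\to D$ with $\rho(x)\in Gx$ and $\rho|_D=\mathrm{id}$. It pulls null sets back to null sets. Hence restriction to $\mathcal R|_D$ and composition with $\rho\times\rho$ are continuous homomorphisms between the cocycle groups of $\mathcal R$ and $\mathcal R|_D$. Both preserve coboundaries.

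One composite of these maps is the identity. The other sends $c$ to
$$c(\rho(x),\rho(y))=c(x,y)\,u(y)/u(x),\qquad\text{where }u(x)=c(x,\rho(x)).$$
So they induce mutually inverse continuous isomorphisms on $\mathrm H^1$. Q.E.D.

*3.2. Proof of Corollary 2.* Let $\Gamma=\widehat\Lambda$ be the compact dual of $\Lambda$, with its Haar measure. Take the Bernoulli shift $X=\Gamma^G\times[0,1]^G$, and put
$$\beta_k\big((x_s)_s,r\big)=\big((kx_s)_s,r\big),\qquad k\in\Gamma.$$
This action commutes with the shift.

If $u\in\mathcal U_\gamma$, then $\gamma(k)=\langle\beta_k(u),u\rangle$ is continuous in $k$, so $\gamma\in\Lambda$ by Pontryagin duality. Conversely, for $\gamma\in\Lambda$ the function $(x,r)\mapsto\gamma(x_e)$ lies in $\mathcal U_\gamma$. Thus $\mathrm{Char}_\beta(\Gamma)=\Lambda$, and by Theorem 1 the action $\sigma_\Lambda=\sigma^\Gamma$ satisfies
$$\mathrm H^1(\sigma_\Lambda,G)\simeq\mathrm{Char}(G)\times\Lambda.$$
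It acts on the standard space $(\Gamma^G/\Gamma)\times[0,1]^G$. It is ergodic by (M), and the second factor makes the action free and the space non-atomic.

If $\Lambda$ is torsion free, then $\mathrm{Char}(G)$ is the largest compact subgroup of $\mathrm{Char}(G)\times\Lambda$, and the quotient by it is $\Lambda$. By Lemma 3.1, non-isomorphic torsion free groups therefore give actions that are not stably orbit equivalent.

Finally, for a set $P$ of primes let $\Lambda_P=\mathbb Z[1/p: p\in P]$. A prime $p$ lies in $P$ exactly when $p\Lambda_P=\Lambda_P$. So these are continuum many pairwise non-isomorphic torsion free groups. Q.E.D.
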